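\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\ptd=\partial
\let\lan=\langle
\let\ran=\rangle
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}

\begin{document}
\title[An elementary proof of probabilistic well-posedness]{An elementary proof of probabilistic well-posedness for the supercritical wave equation on $\bT^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Xia that the equation
\[
(\ptd_t^2-\Delta)u+|u|^{p-1}u=0,\qquad 3<p<5,
\]
is almost surely globally well-posed for randomized data in $H^s(\bT^3)\times H^{s-1}(\bT^3)$, $\frac{p-3}{p-1}<s<1$. We modify the potential energy by averaging the free wave in time, over a window whose length depends on the amplitude of the solution. The energy bound then follows from two pointwise inequalities. The proof uses no Littlewood--Paley theory, fractional calculus or Strichartz estimates, and it gives unconditional uniqueness.
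\end{abstract}
\maketitle

\section{Introduction}

This article concerns real-valued solutions on $\bR\times\bT^3$, $\bT=\bR/2\pi\bZ$, of the nonlinear wave equation (NLW)
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
&(\ptd_t^2-\Delta)u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad 3<p<5,\\
&(u,\ptd_tu)|_{t=0}=(u_0,u_1)\in\cH^s:=H^s(\bT^3)\times H^{s-1}(\bT^3).
\end{aligned}
\right.
\end{equation}
For positive $s$ below the scaling index $\frac32-\frac2{p-1}$ the problem is ill-posed, see \cite{BT08,Xia}. Following Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT08}, one can still solve it for random data by writing $u=z+v$, where $z$ is the free wave and $v$ has finite energy. Burq--Tzvetkov \cite{BT14} obtained global solutions for $p=3$ from a Gronwall estimate for the energy of $v$. Oh--Pocovnicu \cite{OP} added an integration by parts in time and treated $p=5$, $s>\frac12$ on $\bR^3$. For $3<p<5$, L\"uhrmann--Mendelson \cite{LM} reached $s>\frac{p-1}{p+1}$ on $\bR^3$, and Sun--Xia \cite{SX} reached $s>\frac{p-3}{p-1}$ on $\bT^3$. Latocca \cite{La} later added the endpoint $s=\frac{p-3}{p-1}$, which we do not consider, and constructed weak solutions for $p>5$.

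Our purpose is to give an elementary proof of \cite[Theorem 1.2]{SX}, in the following slightly stronger form. Here $S(t)$ is the free propagator.

\begin{thm}[Almost sure global well-posedness]\label{thm:main}
Let $3<p<5$, $\frac{p-3}{p-1}<s<1$ and $(u_0,u_1)\in\cH^s$. Define $(u_0^\omega,u_1^\omega)$ by \eqref{eq:rando}, with random variables satisfying \eqref{eq:subgauss}, and put $z^\omega(t)=S(t)(u_0^\omega,u_1^\omega)$. For almost every $\omega$, Equation \eqref{eq:wave} with data $(u_0^\omega,u_1^\omega)$ has exactly one distributional solution such that
\begin{equation}\label{eq:class}
(u,\ptd_tu)\in(z^\omega,\ptd_tz^\omega)+C(\bR;\cH^1)\subset C(\bR;\cH^s).
\end{equation}
This solution is continuous on $\bR\times\bT^3$.
\end{thm}

\begin{rem}
In \cite{SX}, uniqueness is proved in a ball of a Strichartz space. Here it holds in the whole class \eqref{eq:class}.
\end{rem}

\begin{rem}
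The energy estimates of \cite{OP,LM,SX,La} all have to control the pairing of $f(v)$, or $f(v+z)$, with $\ptd_tz$, which is a distribution of negative order. The preprint version of \cite{SX} does so by a multilinear Littlewood--Paley decomposition. The more economical arguments of \cite{LM,La} move a fractional derivative onto the nonlinearity and interpolate in fractional Sobolev or Besov spaces.

We avoid this pairing altogether. In the potential energy we replace $z$, at amplitude $y$, by its mean over a time interval of length about $|y|^{-(p-1)/2}$. Up to a constant, this is the period of the oscillator $\ddot y+f(y)=0$ at that amplitude. The resulting estimate is pointwise in $x$. It needs only that $z$ is bounded and H\"older continuous in time, with exponent $\frac{p-3}{p-1}$. Since $z$ is bounded, the rest of the proof can be carried out with Kirchhoff's formula. Beyond linear theory and calculus, we quote three results: the embedding $H^1\subset L^6$, Khintchine's inequality and Kolmogorov's continuity criterion.
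\end{rem}

\begin{rem}
Several ingredients are borrowed. The overall scheme is that of \cite{BT14}, and placing the free wave inside the potential energy is an idea of \cite{LM}, inspired by \cite{OP}. Our averaging is a nonlinear analogue of the approximate energies of Colombini--De Giorgi--Spagnolo \cite{CDS}, who smooth a rough time-dependent coefficient at a scale set by the frequency. For parabolic equations, a smoothing scale set by the size of the solution is used by Moinat--Weber \cite{MW}. Passing from energy bounds to pointwise bounds by Kirchhoff's formula when $p<5$ goes back to J\"orgens \cite{Jo}, and uniqueness of finite energy solutions is classical when $z=0$ \cite{GV}. The step that is new, to our knowledge, is the potential \eqref{eq:W}.
\end{rem}

\section{Preliminaries}

Throughout, $\lan y\ran=(1+y^2)^{1/2}$ and
\[
\sigma=\frac{p-3}{p-1},\qquad \kappa=\frac{p-3}{2}.
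\]
Both numbers lie in $(0,1)$. We often use the inequality
\begin{equation}\label{eq:mvt}
|f(a)-f(b)|\le p\max(|a|,|b|)^{p-1}|a-b|.
\end{equation}

\subsection{Deterministic preliminaries}
Let $K(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$, so that $S(t)(u_0,u_1)=\cos(t\sqrt{-\Delta})u_0+K(t)u_1$. Kirchhoff's formula
\[
K(t)g(x)=\frac t{4\pi}\int_{\bS^2}g(x+t\theta)\,d\theta
\]
holds on $\bT^3$, as one checks on $g=e^{in\cdot x}$. Thus for $t\ge0$ the operator $K(t)$ is convolution with an even nonnegative measure of mass $t$. In particular it is symmetric, preserves positivity, and has norm $t$ on $L^1(\bT^3)$ and on $C(\bT^3)$.

We recall two facts that follow by expanding in Fourier series. If $F\in C([0,T];L^1)$, the unique solution of $(\ptd_t^2-\Delta)v=F$ with zero data is $v(t)=\int_0^tK(t-\tau)F(\tau)\,d\tau$. If moreover $F\in C([0,T];L^2)$, then $(v,\ptd_tv)\in C([0,T];\cH^1)$ and
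\begin{equation}\label{eq:linear}
\frac{d}{dt}\int_{\bT^3}\frac{|\ptd_tv|^2+|\nabla v|^2}{2}\,dx=\int_{\bT^3}F\,\ptd_tv\,dx.
\end{equation}

The next lemma is a form of the classical $L^4$ trace inequality on spheres.

\begin{lem}\label{lem:trace}
For $g\in H^1(\bT^3)$ and $0<r\le T$,
\[
\big\|K(r)|g|^{p-1}\big\|_{L^\infty}\le C(p,T)\,r^{-\kappa}\|g\|_{H^1}^{p-1}.
\]
\end{lem}

\begin{proof}
The map $g\mapsto K(r)|g|^{p-1}$ is continuous from $H^1$ to $L^1$, so we may assume that $g$ is smooth. By translation it suffices to consider the point $x=0$. View $g$ as a periodic function on $\bR^3$, and apply the divergence theorem to the field $g(x)^4x/r$ on the ball $B_r=\{|x|<r\}$. By H\"older's inequality and $H^1\subset L^6$,
\begin{align*}
r^2\int_{\bS^2}g(r\theta)^4\,d\theta
&=\int_{B_r}\Big(\frac3r\,g^4+4g^3\,\frac xr\cdot\nabla g\Big)dx\\
&\le C\|g\|_{L^6(B_r)}^4+4\|g\|_{L^6(B_r)}^3\|\nabla g\|_{L^2(B_r)}\le C(T)\|g\|_{H^1}^4.
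\end{align*}
Since $p-1<4$, H\"older's inequality on $\bS^2$ gives
\[
K(r)|g|^{p-1}(0)\le Cr\big(r^{-2}\|g\|_{H^1}^4\big)^{\frac{p-1}4}=Cr^{-\kappa}\|g\|_{H^1}^{p-1}.\qedhere
\]
\end{proof}

The singularity $r^{-\kappa}$ is integrable because $p<5$. This gives the usual variant of Gronwall's lemma.

\begin{lem}\label{lem:gronwall}
Let $a,b\ge0$, and let $m\ge0$ be continuous on $[0,T]$ with
\[
m(t)\le a+b\int_0^t(t-\tau)^{-\kappa}m(\tau)\,d\tau .
\]
Then $m(t)\le2ae^{\lambda t}$, where $\lambda$ depends only on $b$ and $\kappa$.
\end{lem}

\begin{proof}
Choose $\lambda>0$ with $b\int_0^\infty r^{-\kappa}e^{-\lambda r}dr\le\frac12$. Then $N=\sup_te^{-\lambda t}m(t)$ satisfies $N\le a+N/2$.
\end{proof}

\subsection{Probabilistic preliminaries}
Expand the data in real Fourier series,
\[
u_j(x)=a_j+\sum_{n\in\bZ^3\setminus\{0\}}\big(b_{n,j}\cos(n\cdot x)+c_{n,j}\sin(n\cdot x)\big),\qquad j=0,1.
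\]
The assumption $(u_0,u_1)\in\cH^s$ means that
\begin{equation}\label{eq:Hs}
\sum_{j=0,1}\ \sum_{n\neq0}|n|^{2(s-j)}(b_{n,j}^2+c_{n,j}^2)<\infty.
\end{equation}
Let $\alpha_j,\beta_{n,j},\gamma_{n,j}$ be independent copies, on a probability space $(\Omega,\mathcal A,\bP)$, of a real random variable $X$ such that, for some $c>0$,
\begin{equation}\label{eq:subgauss}
\bE\,e^{\lambda X}\le e^{c\lambda^2}\qquad\text{for all }\lambda\in\bR.
\end{equation}
The randomized data are
\begin{equation}\label{eq:rando}
u_j^\omega(x)=\alpha_j(\omega)a_j+\sum_{n\neq0}\big(\beta_{n,j}(\omega)b_{n,j}\cos(n\cdot x)+\gamma_{n,j}(\omega)c_{n,j}\sin(n\cdot x)\big).
\end{equation}
By \eqref{eq:subgauss}, $X$ has mean zero and finite variance. Hence this pair of series converges in $L^2(\Omega;\cH^s)$.

We use two standard results. The first is Khintchine's inequality \cite[Lemma 3.1]{BT08}: for independent copies $X_k$ of $X$ and $2\le q<\infty$,
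\begin{equation}\label{eq:khintchine}
\Big\|\sum_kd_kX_k\Big\|_{L^q(\Omega)}\le C\sqrt q\,\Big(\sum_k|d_k|^2\Big)^{1/2}.
\end{equation}
The second is Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY}: if a random field $Y$ on a cube in $\bR^d$ satisfies $\|Y(\xi)-Y(\xi')\|_{L^q(\Omega)}\le C|\xi-\xi'|^s$, and $0<\rho<s-d/q$, then $Y$ has a modification whose paths are H\"older continuous with exponent $\rho$.

The following proposition is the only place where randomness enters.

\begin{prop}\label{prop:holder}
Let $\sigma<s<1$. Almost surely, $z^\omega=S(t)(u_0^\omega,u_1^\omega)$ has a representative that is locally H\"older continuous with exponent $\sigma$ on $\bR\times\bT^3$.
\end{prop}

\begin{proof}
Write $\xi=(t,x)$ and $z^\omega=\sum_kX_k(\omega)e_k(\xi)$. The functions $e_k$ are $a_0$, $a_1t$, and one term
\[
d\,|n|^{-j}\phi(t|n|)\psi(n\cdot x),\qquad \phi,\psi\in\{\cos,\sin\},
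\]
for each coefficient $d=b_{n,j}$ or $d=c_{n,j}$. Between two points at distance $\delta$, the product $\phi(t|n|)\psi(n\cdot x)$ changes by at most $2\min(1,|n|\delta)\le2|n|^s\delta^s$.

Fix a cube $Q\subset\bR^4$, and $q$ so large that $\sigma<s-4/q$. By \eqref{eq:Hs} and \eqref{eq:khintchine}, the series converges in $L^q(\Omega)$, uniformly for $\xi\in Q$, and its sum $Y$ satisfies
\[
\|Y(\xi)-Y(\xi')\|_{L^q(\Omega)}\le C|\xi-\xi'|^s,\qquad\xi,\xi'\in Q.
\]
By Kolmogorov's criterion we may take $Y$ to have $\sigma$-H\"older paths. The partial sums converge in $L^2(\Omega\times Q)$ both to $Y$ and to $z^\omega$. So almost surely $z^\omega=Y$ almost everywhere on $Q$. Finally, exhaust $\bR^4$ by a sequence of cubes.
\end{proof}

\section{Energy analysis of NLW}

In this section and the next we fix $A,T>0$ and a real function $z\in C([0,T+1]\times\bT^3)$ such that, for all $t,t'\in[0,T+1]$ and $x\in\bT^3$,
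\begin{equation}\label{eq:z}
|z(t,x)|\le A,\qquad|z(t,x)-z(t',x)|\le A|t-t'|^\sigma.
\end{equation}
Unless otherwise stated, implicit constants depend only on $p$, $A$ and $T$. We study the equation for $v=u-z$ in integral form:
\begin{equation}\label{eq:v}
v(t)=-\int_0^tK(t-\tau)f\big(v(\tau)+z(\tau)\big)\,d\tau.
\end{equation}
If $v$ is a solution that is continuous in $(t,x)$, then $F=-f(v+z)$ is continuous as well. Hence $(v,\ptd_tv)$ is continuous with values in $\cH^1$, and \eqref{eq:linear} holds.

\begin{prop}\label{prop:energy}
Let $0<T'\le T$, and let $v\in C([0,T']\times\bT^3)$ solve \eqref{eq:v}. Then
\[
\sup_{0\le t\le T'}\|(v(t),\ptd_tv(t))\|_{\cH^1}\le C(p,A,T).
\]
\end{prop}

\begin{proof}
For $(t,x,y)\in[0,T]\times\bT^3\times\bR$, set
\[
h(y)=\lan y\ran^{-\frac{p-1}2}\in(0,1],\qquad Z(t,x,y)=\frac1{h(y)}\int_t^{t+h(y)}z(\tau,x)\,d\tau.
\]
Both $Z$ and $\ptd_tZ=h^{-1}\big(z(t+h,x)-z(t,x)\big)$ are continuous. By \eqref{eq:z} and the value of $\sigma$,
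\begin{equation}\label{eq:Z}
|Z|\le A,\qquad|Z-z|\le Ah^\sigma=A\lan y\ran^{-\frac{p-3}2},\qquad|\ptd_tZ|\le Ah^{\sigma-1}=A\lan y\ran.
\end{equation}
Define the potential
\begin{equation}\label{eq:W}
W(t,x,y)=B+\int_0^yf\big(\eta+Z(t,x,\eta)\big)\,d\eta.
\end{equation}
By \eqref{eq:mvt} and $|Z|\le A$, the integral equals $\frac{|y|^{p+1}}{p+1}+O(\lan y\ran^p)$. We can therefore fix the constant $B=B(p,A)$ so large that $W\gtrsim\lan y\ran^{p+1}$. The derivatives $\ptd_yW$ and $\ptd_tW$ are continuous, and \eqref{eq:mvt} and \eqref{eq:Z} give
\begin{align}
|\ptd_yW-f(y+z)|&=|f(y+Z)-f(y+z)|\lesssim\lan y\ran^{p-1-\frac{p-3}2}=\lan y\ran^{\frac{p+1}2}\lesssim W^{1/2},\label{eq:Wy}\\
|\ptd_tW|&=\Big|\int_0^yf'(\eta+Z)\,\ptd_tZ\,d\eta\Big|\lesssim\int_0^{|y|}\lan\eta\ran^{p}\,d\eta\le\lan y\ran^{p+1}\lesssim W.\label{eq:Wt}
\end{align}

Now consider the energy
\[
E(t)=\int_{\bT^3}\Big(\frac{|\ptd_tv|^2+|\nabla v|^2}2+W\big(t,x,v(t,x)\big)\Big)dx.
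\]
Since $v$ is continuous and $\ptd_tv\in L^2([0,T']\times\bT^3)$, the function $v(\cdot,x)$ is absolutely continuous for almost every $x$. By the chain rule, Fubini's theorem and \eqref{eq:linear}, $E$ is absolutely continuous, and for almost every $t$
\[
E'(t)=\int_{\bT^3}\Big(\big[(\ptd_yW)(t,x,v)-f(v+z)\big]\ptd_tv+(\ptd_tW)(t,x,v)\Big)dx.
\]
From \eqref{eq:Wy} and \eqref{eq:Wt} we obtain
\[
|E'(t)|\lesssim\int_{\bT^3}\big(W(t,x,v)^{1/2}|\ptd_tv|+W(t,x,v)\big)\,dx\lesssim E(t).
\]
As $E(0)=(2\pi)^3B$, Gronwall's lemma gives $E(t)\lesssim1$. Finally $\|(v,\ptd_tv)\|_{\cH^1}^2\lesssim E$, because $y^2\lesssim W$.
\end{proof}

\section{Deterministic analysis of NLW}

We first turn the energy bound into a pointwise bound.

\begin{lem}\label{lem:sup}
There is $M=M(p,A,T)$ such that $|v|\le M$ whenever $0<T'\le T$ and $v\in C([0,T']\times\bT^3)$ solves \eqref{eq:v}.
\end{lem}

\begin{proof}
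Let $m(t)=\|\lan v(t)\ran\|_{L^\infty}$, so that $|f(v+z)|\lesssim m\lan v\ran^{p-1}$. Proposition \ref{prop:energy} gives $\|\lan v(t)\ran\|_{H^1}\lesssim1$. By \eqref{eq:v}, the positivity of $K$ and Lemma \ref{lem:trace},
\[
m(t)\lesssim1+\int_0^t\big\|K(t-\tau)\lan v(\tau)\ran^{p-1}\big\|_{L^\infty}m(\tau)\,d\tau\lesssim1+\int_0^t(t-\tau)^{-\kappa}m(\tau)\,d\tau.
\]
Now apply Lemma \ref{lem:gronwall}.
\end{proof}

\begin{prop}\label{prop:solve}
Equation \eqref{eq:v} has exactly one solution $v\in C([0,T];H^1)$. This solution is continuous on $[0,T]\times\bT^3$, and $(v,\ptd_tv)\in C([0,T];\cH^1)$.
\end{prop}

\begin{proof}
\emph{Existence.} Let $\tilde f:\bR\to\bR$ be a Lipschitz function, with constant $L$, such that $\tilde f(y)=f(y)$ for $|y|\le A+M+1$. Give $C([0,T]\times\bT^3)$ the norm $\sup_{t,x}e^{-\lambda t}|v(t,x)|$. On this space the map
\[
v\longmapsto-\int_0^tK(t-\tau)\tilde f\big(v(\tau)+z(\tau)\big)\,d\tau
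\]
has Lipschitz constant at most $L\int_0^\infty re^{-\lambda r}dr=L/\lambda^2$. Taking $\lambda$ large, we get a fixed point $v$, and $v(0)=0$. If $\|v(t)\|_{L^\infty}$ reached the value $M+1$ at a first time $T'$, then $v$ would solve \eqref{eq:v} on $[0,T']$, contradicting Lemma \ref{lem:sup}. Hence $|v|<M+1$, and $v$ solves \eqref{eq:v} on $[0,T]$. As noted after \eqref{eq:v}, it follows that $(v,\ptd_tv)\in C([0,T];\cH^1)$.

\emph{Uniqueness.} Let $v_1,v_2\in C([0,T];H^1)$ be solutions, not assumed to be bounded. In this paragraph constants may depend on their norms. Since $H^1\subset L^p$, we have $f(v_i+z)\in C([0,T];L^1)$. Put
\[
D=|f(v_1+z)-f(v_2+z)|,\qquad V=\lan v_1\ran^{p-1}+\lan v_2\ran^{p-1}.
\]
By \eqref{eq:mvt} and \eqref{eq:v}, for every $t$ and almost every $x$,
\[
D(t)\lesssim V(t)\,|v_1(t)-v_2(t)|\le V(t)\int_0^tK(t-\tau)D(\tau)\,d\tau.
\]
Integrate over $\bT^3$. All terms are nonnegative, so Tonelli's theorem and the symmetry of $K$ allow us to move $K(t-\tau)$ onto $V(t)$. Lemma \ref{lem:trace} then gives
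\[
\|D(t)\|_{L^1}\lesssim\int_0^t\|K(t-\tau)V(t)\|_{L^\infty}\|D(\tau)\|_{L^1}\,d\tau\lesssim\int_0^t(t-\tau)^{-\kappa}\|D(\tau)\|_{L^1}\,d\tau.
\]
Lemma \ref{lem:gronwall} with $a=0$ shows that $D=0$. Hence $v_1=v_2$ by \eqref{eq:v}.
\end{proof}

\section{Almost sure global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega$ in the set of probability one on which $(u_0^\omega,u_1^\omega)\in\cH^s$ and the conclusion of Proposition \ref{prop:holder} holds. Let $z=z^\omega$. Then $(z,\ptd_tz)\in C(\bR;\cH^s)$, which gives the inclusion in \eqref{eq:class}. Moreover, for every $T>0$ there is a finite $A$ for which \eqref{eq:z} holds.

If $u=z+v$ belongs to the class \eqref{eq:class}, then $f(u)\in C(\bR;L^1)$. So $u$ solves \eqref{eq:wave} with data $(u_0^\omega,u_1^\omega)$ if and only if $v$ satisfies \eqref{eq:v} for all $t\in\bR$. By Proposition \ref{prop:solve}, that equation has a unique solution on each interval $[0,T]$, and hence on $[0,\infty)$. The same argument applied to $z(-t,x)$ gives a unique solution on $(-\infty,0]$. Both have $(v,\ptd_tv)=(0,0)$ at $t=0$. Together they form the unique solution with $(v,\ptd_tv)\in C(\bR;\cH^1)$. Since $z$ and $v$ are continuous on $\bR\times\bT^3$, so is $u$.
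\end{proof}

\begin{rem}
The proof also gives Lipschitz dependence on the data, conditionally on \eqref{eq:z}. Take two data in $\cH^s$ whose free waves are continuous and satisfy \eqref{eq:z} with the same $A$, and let $w$ be the difference of the corresponding solutions. On $[0,T]$ both solutions take values in $[-A-M,A+M]$, where $f$ is Lipschitz. The linear energy estimate therefore gives
\[
\|(w,\ptd_tw)(t)\|_{\cH^s}\lesssim\|(w,\ptd_tw)(0)\|_{\cH^s}+\int_0^t\|w(\tau)\|_{L^2}\,d\tau.
\]
By Gronwall's lemma, the left side is at most $C(p,s,A,T)\|(w,\ptd_tw)(0)\|_{\cH^s}$ on $[0,T]$.
\end{rem}

\end{document}
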